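\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Compactness of $\delta$-stable minimal hypersurfaces]{Regularity and compactness of immersed $\delta$-stable minimal hypersurfaces up to the critical constant}
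\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a regularity and compactness theorem for immersed $\delta$-stable minimal hypersurfaces in $\R^{n+1}$, $n\ge3$, whose singular sets have zero $\cH^{n-2}$ measure. It holds for every $\delta\ge\frac{n-2}{n}$, including the critical value. At that value the sheeting theorem is false, and we show that it fails only through a bounded number of catenoidal necks. The hypothesis on the singular set is optimal, and the bound on the number of necks fails for every smaller $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\delta>0$. An immersed minimal hypersurface $M^n$ of $\R^{n+1}$ with second fundamental form $A$ is called \emph{$\delta$-stable} when
\[
\delta\int_M|A|^2\varphi^2\le\int_M|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(M).
\]
For two-sided $M$, the case $\delta=1$ is ordinary stability. For $n\ge3$ the catenoid is $\delta$-stable exactly when $\delta\le\frac{n-2}n$ (see \cite{TZ} and Section \ref{sec:notation}).

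The compactness theory of embedded stable hypersurfaces is due to Schoen--Simon \cite{SS} and Wickramasekera \cite{Wic}. For stable immersions, Bellettini \cite{Bel} proved a sheeting theorem near a hyperplane. Hong--Li--Wang \cite[Theorem 1.1]{HLW} obtained regularity and compactness for two-sided $\delta$-stable immersions under the assumptions
\[
\delta>\tfrac{n-2}{n},\qquad \sup_k\dim\sing M_k<n-4+\tfrac4n .
\]
For $\delta=1$, Minter--Xiao \cite{MX} weakened the second assumption to $\cH^{n-2}(\sing M_k)=0$. Also for $\delta=1$, Wang--Zhang \cite{WZ} bounded the non-branch singular set when branching is allowed. Bernstein theorems for complete $\delta$-stable hypersurfaces can be found in \cite{TZ,CZ,HLW,CMMR,CW,Ran}.

Here we reach the optimal hypothesis on the singular set in the whole range of \cite{HLW}, and also at its endpoint.

\subsection{Regularity and compactness theorem}
As in \cite{HLW}, let $n_\delta$ be the least integer $m\ge2$ with $\frac{(m-2)^2}{4(m-1)}\ge\delta$.

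\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\delta\ge\frac{n-2}n$. Let $M_k$ be $\delta$-stable minimal hypersurfaces immersed in $B_4\subset\R^{n+1}$ with
\[
\cH^n(M_k)\le\Lambda,\qquad \cH^{n-2}(\sing M_k)=0 .
\]
Then a subsequence converges as varifolds to an immersed $\delta$-stable minimal hypersurface $M$, which is two-sided if the $M_k$ are, and the following hold.
\begin{enumerate}[\normalfont(a)]
\item The set $S=\sing M$ is empty if $n<n_\delta$, discrete if $n=n_\delta$, and of Hausdorff dimension at most $n-n_\delta$ if $n>n_\delta$.
\item The convergence is smooth outside $S\cup Z$, where $Z\subset B_4\setminus S$ is locally finite in $B_4$ and $\#(Z\cap B_3)\le C(n,\Lambda)$.
\item If $\delta>\frac{n-2}n$, then $Z=\emptyset$. If $\delta=\frac{n-2}n$ and $z\in Z$, then every limit of $r_k^{-1}(M_k-x_k)$ with $x_k\to z$ and $r_k\to0$ is a finite sum of hyperplanes and catenoids, and some such limit contains a catenoid.
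\end{enumerate}
\end{theorem}

A constant sequence gives the following.

\begin{corollary}
Let $n\ge3$ and $\delta\ge\frac{n-2}n$. If an immersed $\delta$-stable minimal hypersurface has locally finite area and an $\cH^{n-2}$-null singular set, then its singular set satisfies {\normalfont(a)}. In particular, it is smooth when $n\le5$.
\end{corollary}

The case $\delta=\frac{n-2}n$ is not covered by the works above even for smooth $M_k$. Shrinking catenoids show that the $\eps$-regularity theorems of \cite{Bel,HLW,MX,WZ} have no analogue there, and that $Z$ can be nonempty. Neither hypothesis of Theorem \ref{thm:main} can be relaxed.

\begin{proposition}\label{prop:sharp}
Let $n\ge3$.
\begin{enumerate}[\normalfont(i)]
\item For every $\delta>0$, conclusion {\normalfont(a)} fails if $\cH^{n-2}(\sing M_k)$ is only assumed finite.
\item For every $\delta<\frac{n-2}n$ there are smooth embedded $\delta$-stable $M_k$ that converge to a double hyperplane and whose curvature blows up at every point of an $(n-1)$-dimensional disc. So {\normalfont(b)} fails.
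\end{enumerate}
\end{proposition}

\begin{remark}
We do not decide whether (a) alone remains true for $\delta<\frac{n-2}n$. Nor do we address Bellettini's conjecture on branched immersions, which is recalled in \cite{HLW}.
\end{remark}

\subsection{Idea of the proof}
As in \cite{Wic,MX}, we argue by induction on the density. The inductive step has three parts.

First, a hypersurface that is close to a union of hyperplanes at every point and scale, with suitable $L^2$ control of $A$, falls apart into sheets of multiplicity one. This is a topological statement. It is a higher dimensional relative of Simon's decomposition lemma for surfaces \cite{SimW}.

Second, near a union of hyperplanes all blow-up limits are sums of hyperplanes and catenoids. This rests on Tam--Zhou's description of equality in Simons' inequality.

Third, we count the necks. There is a solution $u\ge1$ of $\Delta u+\frac{n-2}n|A|^2u=0$ with $\int|A|^2u\le C$, and each neck, however small, contributes a definite amount to this integral. We prove this with the harmonic $1$-form dual to the neck, localizing the Bochner argument for ends in \cite{CSZ,CZ}. A priori the necks may accumulate on the singular set. We therefore cap off all necks but one, and use the first part to integrate by parts across that set.

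Section \ref{sec:notation} fixes notation. The three parts occupy Sections \ref{sec:sheets}, \ref{sec:cones} and \ref{sec:necks}, respectively. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}.

\section{Notation and definitions}\label{sec:notation}

Throughout, $n\ge3$ and
\[
\alpha=\frac{n-2}n,\qquad\beta=\frac{n-2}{n-1},\qquad \eta_{x,r}(y)=\frac{y-x}r .
\]
Balls $B_r(x)$ are taken in $\R^{n+1}$. A set of negative dimension is empty. We use the basic theory of varifolds from \cite{Sim}, including Allard's theorems and the Michael--Simon inequality.

A \emph{hypersurface} in an open set $U$ is a proper smooth immersion of an $n$-manifold $N$ into $U\setminus\Sigma$, with locally finite area in $U$, where $\Sigma$ is closed in $U$ and $\cH^{n-2}(\Sigma)=0$. It need not be connected or two-sided. Subsets, functions, areas and perimeters are taken on the abstract manifold, and $N\cap B$ denotes the preimage of $B$. We write $|F|$ for the varifold of $F\subset N$, $\nu$ for a local unit normal, and $H$ for the mean curvature vector. The \emph{area ratios} are the numbers $\cH^n(N\cap B_r(x))/\omega_nr^n$. A varifold is \emph{flat} if it is a finite sum of affine hyperplanes. Let $\cM_\delta(U)$ be the class of $\delta$-stable minimal hypersurfaces in $U$.

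A minimal hypersurface is stationary across $\Sigma$. Indeed, let $\varphi\in C_c^\infty(U)$, and cover $\Sigma\cap\spt\varphi$ by balls $B_{r_i}(x_i)$ with $x_i\in\Sigma$ and $\sum r_i^{n-2}\to0$. The function $\zeta=(1-\sum r_i^{n-2}|x-x_i|^{2-n})_+$ is subharmonic, so $\int\varphi^2|\nabla\zeta|^2\le4\int|\nabla\varphi|^2$. As $\nabla\zeta\to0$ pointwise, $\int|\varphi\nabla\zeta|\to0$, which proves the claim.

When the area ratios are locally bounded, the usual cutoffs around $\Sigma$ have Dirichlet energy tending to zero. So $\Sigma$ can be ignored when testing with bounded functions of finite energy, and we do this without comment. In particular, $M\in\cM_\delta$ satisfies $\int_{B_r(x)}|A|^2\le Cr^{n-2}$ locally. If $M_k\in\cM_\delta$ converge to $V$ and $|A|^2d\cH^n\rightharpoonup\mu$, then $\delta\int\varphi^2d\mu\le\int|D\varphi|^2d\|V\|$. Compact sets of finite $\cH^{n-2}$ measure have zero capacity, so
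\begin{equation}\label{eq:mu}
\mu(Y)=0\quad\text{whenever }\cH^{n-2}(Y)<\infty .
\end{equation}

A point is \emph{regular} if near it the varifold is a finite sum of smooth embedded minimal discs. A disc minus a closed $\cH^{n-2}$-null set is connected and simply connected, so a minimal hypersurface $M$ extends as an immersion across the regular points of $\Sigma$. We therefore take $\Sigma=\sing M$.

Let $\cC$ be the catenoid with waist radius $1$, and let $\rho$ be the distance to its axis. On $\cC$ the function $g=\rho^{2-n}$ is a multiple of $|A|^\alpha$ and solves $\Delta g+\alpha|A|^2g=0$ \cite{TZ}. Since $\int g^2|\nabla\varphi|^2\to0$ for the standard cutoffs at infinity, every positive solution is a multiple of $g$, and $\cC$ is not $\delta$-stable for $\delta>\alpha$. We use two local characterizations. A connected minimal hypersurface with $A\ne0$ is part of a catenoid if it has a principal curvature of multiplicity $n-1$ everywhere \cite{dCD}, or if it satisfies $|\nabla A|^2=(1+\frac2n)|\nabla|A||^2$ \cite[Theorem 3.1]{TZ}.

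\begin{lemma}\label{lem:basic}
Let $N_k$ be hypersurfaces in a ball $B$ with bounded area ratios, bounded $\int|A|^2$, and $\int|H|\to0$. Suppose that $|N_k|\to V$, where $V$ is supported in finitely many hyperplanes.
\begin{enumerate}[\normalfont(i)]
\item $V$ is flat.
\item If $F_k\subset N_k$ have bounded perimeter and $\lim|F_k|\le|P|$ for a hyperplane $P$, then $\lim|F_k|=|F|$ for a set $F\subset P$ with $\Per(F;B)\le\liminf\Per(F_k;B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first variation of $|F_k|$ is at most $\Per(F_k)+\int|H|$. So (ii), and the integrality of $V$, follow from Allard's compactness theorem.

For (i), fix a small $\tau>0$. The points whose affine tangent plane is at distance at least $\tau$ from all the given hyperplanes form a set of area $o(1)$. The integral of $|A|$ over this set is also $o(1)$. By the coarea formula there is $\tau_k\in(\tau,2\tau)$ such that the sets
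\begin{equation}\label{eq:near}
N_k^P=\{z\in N_k:\dist(z+T_zN_k,P)<\tau_k\}\quad\text{satisfy}\quad\cH^{n-1}(\partial N_k^P)\to0 .
\end{equation}
Hence the restriction of $V$ to $P$ is stationary, and the constancy theorem applies.
\end{proof}

\section{Decomposition into sheets}\label{sec:sheets}

Let $N_k$ be hypersurfaces in $B_{R_k}$, $R_k\to\infty$, not necessarily minimal. A \emph{blow-up sequence} is a sequence $\eta_{x_k,r_k}(N_k)$ with $x_k$ and $r_k$ bounded, where $k$ runs through any subsequence. We call $N_k$ \emph{admissible} if
\begin{itemize}
\item on compact sets the area ratios are uniformly bounded and $\int|H|\to0$;
\item $|A|^2d\cH^n$ converges to a Radon measure $\mu$ satisfying \eqref{eq:mu};
\item $|N_k|$ converges to a flat varifold $|P_1|+\dots+|P_m|$, with repetitions allowed.
\end{itemize}
We call $N_k$ \emph{flat at all scales} if every blow-up sequence has an admissible subsequence. In this section $N_k$ is admissible and flat at all scales, and we pass to subsequences freely.

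\begin{proposition}\label{prop:sheets}
After replacing $R_k$ by a sequence that diverges more slowly, $N_k$ is a disjoint union of open subsets $N_k^1,\dots,N_k^m$, called \emph{sheets}, with the following property. If $x_k\in N_k^i$ and $r_k$ are bounded, then every limit of $\eta_{x_k,r_k}(N_k^i)$ is a hyperplane through $0$ with multiplicity one.
\end{proposition}

\begin{lemma}\label{lem:lower}
Fix $R$, and let $F_k$ be a union of components of $N_k\cap B_{2R}$. For large $k$, the area ratio of $F_k$ in $B_r(x)$ is at least $\frac12$ whenever $x\in F_k\cap B_R$ and $r\le R/2$. In particular, $N_k\to\bigcup P_i$ locally in Hausdorff distance.
\end{lemma}

\begin{proof}
Otherwise rescale about such a point $x_k$ at the first radius where the ratio drops to $\frac12$. The limit is flat in $B_2$ by Lemma \ref{lem:basic}, and its support contains $0$. So its ratios at $0$ are at least $1$, a contradiction.
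\end{proof}

Sets $G_k^1,\dots,G_k^m\subset N_k$ form a \emph{splitting} in a ball $B$ if $|G_k^i|\to|P_i|$ in $B$ and $\int_{N_k\cap B}|1-\sum_i\one_{G_k^i}|\to0$.

\begin{lemma}\label{lem:local}
There are $L$ and $C$, depending only on $n$ and $m$, such that every ball $B_t(a)$ has a splitting with $\limsup_k\Per(G_k^i;B_t(a))\le Ct\,\mu(B_{Lt}(a))$.
\end{lemma}

\begin{proof}
By scaling, let $B_t(a)=B_1$. For a unit vector $e$, let $\pi$ be the projection to $e^\perp$. There are a spherical cap of definite size and a height $3\le h\le C$ such that, for every $e$ in the cap, all $P_i$ make a definite angle with $e$ and stay away from the top and bottom of the cylinder $\{|\pi z|\le3,\ |z\cdot e|\le h\}$. By Lemma \ref{lem:lower}, $N_k$ also avoids the top and bottom. We work inside this cylinder and discard the planes that miss it.

Let $m_P$ be the multiplicity of the plane $P$, and take $N_k^P$ from \eqref{eq:near}. On $N_k^P$ the map $\pi$ is locally bi-Lipschitz with constant $C$. The closed set $K=\pi(\Sigma_k\cup\bigcup_P\partial N_k^P)$ has $\cH^{n-1}(K)\to0$. The number of preimages in $N_k^P$ is locally constant off $K$. Its total variation tends to $0$ and its mean tends to $m_P$. Hence the open set
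\[
\Omega=\{y\notin K:\ y\text{ has exactly $m_P$ preimages in $N_k^P$ for every }P\}
\]
fills the base disc up to measure $o(1)$.

For $x_0\in e^\perp\cap B_{1/2}$ and $R\in(2,\frac52)$ put
\[
\Phi=\{\nu\cdot e=0\},\qquad\Gamma=\{z\in\Phi:\nu\cdot(z-x_0)=0\},\qquad\theta(z)=\frac{\pi z-x_0}{|\pi z-x_0|}\in\mathbb S^{n-1}.
\]
For almost all parameters, $\Phi$ and $\Gamma$ are submanifolds of dimensions $n-1$ and $n-2$. Both defining functions have gradient at most $C|A|$ in $z$. On the zero sets their gradients in $e$ and in $x_0$, respectively, have length $1$. The coarea formula gives, for $\psi\ge0$,
\[
\int\!\!\int_\Phi\psi\,d\cH^{n-1}de\le C\int_{N_k\setminus\bigcup N_k^P}\psi|A|,\qquad
\int\!\!\int_\Gamma|\pi z-x_0|^{2-n}d\cH^{n-2}dx_0\le C\int_\Phi|A|\,d\cH^{n-1}.
\]
Take $\psi=1$ and $\psi=|A|$. Note also that $\int\cH^{n-1}(\theta(K))\,dx_0\le C\cH^{n-1}(K)$. By Chebyshev's inequality we can choose $e$, $x_0$, $R$, depending on $k$, with $x_0\in\Omega\setminus\pi(\Phi)$ and
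\[
\cH^{n-1}(\theta(K))\to0,\qquad\cH^{n-2}(D)\le C\mu(B_L)+o(1).
\]
Here we restrict everything to $\{|\pi z-x_0|\le R\}$, and $D$ is the compact set
\[
D=\theta\big(\Gamma\cup\Sigma_k\cup(\Phi\cap\{|\pi z-x_0|=R\})\big).
\]
The bound on $D$ uses $\cH^{n-2}(\Sigma_k)=0$.

The critical set of $\theta$ on $N_k$ is $\Gamma$. On the boundary $\{|\pi z-x_0|=R\}$, the map $\theta$ is a local diffeomorphism off $\Phi$. Over a neighborhood of $x_0$, the hypersurface is a union of graphs. By Ehresmann's theorem, $\theta$ is a locally trivial fibration over $\mathbb S^{n-1}\setminus D$, with one-dimensional fibers.

Label the points of $\bigcup N_k^P$ over $x_0$ as $z_i\in N_k^{P_i}$. In each fiber over $\mathbb S^{n-1}\setminus D$ take the arc that issues from $z_i$. The union $E^i$ of these arcs is open and closed off $\theta^{-1}(D)\cup\pi^{-1}(x_0)$. Set
\[
G_k^i=E^i\cap N_k^{P_i}\cap\pi^{-1}(\Omega).
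\]
A boundary point of $G_k^i$ in $B_1$ lies in $\partial N_k^{P_i}$, or lies in $N_k^{P_i}$ over $K$ or over the cone on $D$ with vertex $x_0$. There are at most $m$ points of the latter kind over each base point. This gives the perimeter bound. Over each ray from $x_0$ that misses $K$, the $G_k^i$ are disjoint graphs which exhaust $\bigcup N_k^P$. The other rays fill a set of measure $o(1)$. So the $G_k^i$ form a splitting.
\end{proof}

\begin{lemma}\label{lem:global}
Every ball $B_R$ has a splitting with $\Per(G_k^i;B_R)\to0$.
\end{lemma}

\begin{proof}
Fix one plane $P$. Take a cubical grid of small mesh $t$ in a cube of $P$ that contains $P\cap B_{R+1}$. At each vertex $a$ apply Lemma \ref{lem:local} in $B_{ct}(a)$, with $c=20\sqrt n$. Let $G_a^1,\dots,G_a^{m_P}$ be the sets that converge to $P$. Their perimeters are at most $Ct\mu_a+o(1)$, where $\mu_a=\mu(B_{Lct}(a))$.

Call $a$ \emph{bad} if $\mu_a>\eta t^{n-2}$, with $\eta$ small and fixed. If there are $b$ bad vertices, then $bt^{n-2}\le C\mu(Y_t)$, where $Y_t$ is the set of $x$ in a fixed ball with $\mu(B_{2Lct}(x))>\eta t^{n-2}$. Along a sequence $t\to0$, the set $\limsup Y_t$ has finite $\cH^{n-2}$ measure. So \eqref{eq:mu} gives
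\begin{equation}\label{eq:bad}
bt^{n-2}\to0\qquad\text{as }t\to0 .
\end{equation}

Let $a,a'$ be adjacent good vertices. By Lemma \ref{lem:basic}(ii), the sets $G_a^i\cap G_{a'}^j$ converge in $B_{ct/2}(a)$ to subsets of $P$ of perimeter at most $Ct(\mu_a+\mu_{a'})$. For fixed $i$, or fixed $j$, these subsets partition $P\cap B_{ct/2}(a)$. By the relative isoperimetric inequality there is a unique permutation $\sigma=\sigma_{aa'}$ with
\[
\limsup_k\cH^n\big((G_a^i\triangle G_{a'}^{\sigma(i)})\cap B_{ct/2}(a)\big)\le Ct^2(\mu_a+\mu_{a'})\le C\eta t^n .
\]
The product of these permutations around a square with good vertices is the identity. Put $\sigma=\mathrm{id}$ on edges with a bad endpoint. Then at most $Cb$ squares have a nontrivial product.

In an $n$-dimensional grid with $l$ vertices per side and $s$ nontrivial squares, one can relabel at the vertices so that at most $(n-1)sl$ edges are nontrivial. This is clear for $n=1$. In general, choose a horizontal layer with at most $s/l$ nontrivial squares and relabel it by induction. Extend the labels so that all vertical edges are trivial. A horizontal edge can then be nontrivial only if its projection to the layer is, or if its column contains a nontrivial vertical square. This proves the claim.

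So we may assume that all but $Cb/t$ edges have good endpoints and $\sigma=\mathrm{id}$. Let $\varphi_a$ be a partition of unity near the cube, with $\spt\varphi_a\subset B_{2\sqrt nt}(a)$ and $|D\varphi_a|\le C/t$. Set $f^i=\sum_a\varphi_a\one_{G_a^i}$. Since $\sum D\varphi_a=0$ near $P$,
\[
\limsup_k\int_{N_k\cap B_R}\Big(|\nabla f^i|+\frac{f^i(1-f^i)}t\Big)\le Ct\sum_a\mu_a+C\,\frac bt\,t^{n-1}.
\]
By \eqref{eq:bad} the right side tends to $0$ with $t$. Take suitable superlevel sets of the $f^i$ for every $P$, and then a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheets}]
Fix $R\ge1$ and $i$, and take the splitting of Lemma \ref{lem:global} in $B_{3R}$. Let $F_k\subset N_k\cap B_{3R}$ minimize $\Per(F;B_{3R})+\cH^n(F\triangle G_k^i)$. The minimum tends to $0$. We claim that $\Per(F_k;B_{2R})=0$ for large $k$.

Otherwise let $x_k\in B_{2R}$ lie on the reduced boundary of $F_k$. Fix a small $\vartheta>0$, and let $r_k\le1$ be the largest radius with $\Per(F_k;B_{r_k}(x_k))\ge\vartheta r_k^{n-1}$. Then $r_k\to0$. After applying $\eta_{x_k,r_k}$ we have
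\[
\Per(F_k;B_1)\ge\vartheta,\qquad\Per(F_k;B_3)\le3^{n-1}\vartheta .
\]
Apply Lemma \ref{lem:global} to the rescaled sequence in $B_3$. By Lemma \ref{lem:basic}(ii) and the relative isoperimetric inequality on each limit plane, some union $G$ of members of this splitting satisfies
\[
\cH^n((F_k\triangle G)\cap B_2)\le C\vartheta^{\frac n{n-1}}+o(1).
\]
Replace $F_k$ by $G$ in $B_s$, with $s\in(1,2)$ chosen by the coarea formula. Minimality gives $\vartheta\le C\vartheta^{n/(n-1)}+o(1)$, which is false for small $\vartheta$. This proves the claim.

So there is a splitting in $B_{2R}$ by unions of components. The points that are not covered exactly once form a union of components of area $o(1)$, which misses $B_R$ by Lemma \ref{lem:lower}. Letting $R\to\infty$ slowly defines the sheets.

A blow-up limit of $N_k^i$ at points $x_k\in N_k^i$ is flat and contains a plane through $0$, by Lemmas \ref{lem:basic} and \ref{lem:lower}. If it contains a second plane, then the area ratio of $N_k^i$ at $x_k$ is at least $\frac32$ at some radius less than $1$. The largest such radius tends to $0$. Rescaling by it gives a flat limit whose ratio is at least $\frac32$ at radius $1$ and at most $\frac32$ at all larger radii. This is impossible.
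\end{proof}

\section{Harmonic forms and catenoidal necks}\label{sec:necks}

Let $N$ be a hypersurface in $B_R$ with locally bounded area ratios and $\cH^n(N)\le\Lambda R^n$. Let $q\ge0$ be locally bounded on $N$, and put $J(\psi)=\int|\nabla\psi|^2-q\psi^2$. We assume the following.
\begin{enumerate}[(H1)]
\item $\|\psi\|_{L^{2n/(n-2)}}\le\Lambda\|\nabla\psi\|_{L^2}$ for $\psi\in C_c^\infty(N)$.
\item $\beta\Ric\ge-q$, and $J\ge0$ on $C_c^\infty(N)$.
\item If $h$ is bounded, harmonic and of finite energy near $\Sigma\cap\overline B_{3R/4}$, then there are Lipschitz cutoffs $\zeta_l\to1$, vanishing near this set, with $\int_{B_{3R/4}}|\nabla h|^{2\beta}|\nabla\zeta_l|^2\to0$.
\end{enumerate}
These hold with $q=\alpha|A|^2$ if $N\in\cM_\alpha$ and $\dim\Sigma\le n-4$. Indeed, $\Ric=-A^2\ge-\frac{n-1}n|A|^2$. For (H3), the Caccioppoli and H\"older inequalities give $\int_{B_r(x)}|\nabla h|^{2\beta}\le Cr^{n-2\beta}$, and $\cH^{n-2-2\beta}(\Sigma)=0$. Constants in this section depend only on $n$ and $\Lambda$.

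\begin{lemma}\label{lem:form}
Let $Y\times[0,1]\subset N\cap B_{R/8}$ be a collar of a closed connected $(n-1)$-manifold $Y$. Let $\tau:N\to\R/\Z$ be smooth, increase from $0$ to $1$ across the collar, and vanish elsewhere. Suppose that $\int|d\tau|^2\le c_0R^{n-2}$, with $c_0$ small. Then one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item The two sides of the collar lie in different components of its complement, and one of these has area at most $C(\int|d\tau|^2)^{n/(n-2)}$.
\item There is a closed and coclosed $1$-form $\omega$ on $N$, with flux $1$ through $Y$, such that $\cH^n(\{|\omega|>\lambda\})\le C\lambda^{-n/(n-1)}$ for all $\lambda>0$. Moreover, on $B_{R/2}$ the function $v=|\omega|^\beta$ is a pointwise limit of compactly supported $\psi_l\in W^{1,2}(N)$, and
\begin{equation}\label{eq:form}
\limsup_lJ(\psi_l)+\int_{B_{R/2}}\Big(q+\beta\Ric\big(\tfrac\omega{|\omega|},\tfrac\omega{|\omega|}\big)\Big)v^2\le CR^{2-n}.
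\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be the completion of $C_c^\infty(N)$ in the Dirichlet norm. Let $f\in W_0$ minimize $E=\int|d\tau+df|^2$. Then $\|df\|_2\le\|d\tau\|_2$, and $F=\tau+f$ is a harmonic map to $\R/\Z$. If $E=0$, then $f$ is locally constant off the collar, and its values on the two sides differ by $1$. So (H1) gives (i).

Suppose that $E>0$ and put $\omega=dF/E$. Its flux is $\int\langle\omega,d\tau\rangle=1$. For Lipschitz $\chi$ on $\R/\Z$ with $\chi(0)=0$ we have $\chi(F)\in W_0$, so $\int\chi'(F)|dF|^2=0$. Thus $F$ pushes the measure $|dF|^2$ forward to $E$ times Lebesgue measure. With $b=\dist(F,0)$, this and (H1) applied to $\min(b,t)$ give
\[
\int_{\{b<t\}}|dF|^2\le2tE,\qquad\cH^n(\{b\ge t\})\le C(E/t)^{\frac n{n-2}} .
\]
Hence $\cH^n(\{|dF|>\lambda\})\le2tE\lambda^{-2}+C(E/t)^{n/(n-2)}$. Optimizing in $t$ gives the first estimate in (ii). We also get $\int b\le CER^2$.

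Outside $B_{R/8}$ the function $f$ is harmonic. By Moser iteration and the smallness of $c_0$, we have $|f|\le\frac12$ on $B_{7R/8}\setminus B_{3R/8}$, so $|f|=b$ there. Moser iteration from the $L^1$ bound and the Caccioppoli inequality now give
\[
\int_{B_{3R/4}\setminus B_{R/2}}|\omega|^2\le CR^{2-n},\qquad\text{hence}\qquad R^{-2}\int_{B_{3R/4}\setminus B_{R/2}}v^2\le CR^{2-n}.
\]
The Bochner formula and the inequality $|\nabla\omega|^2\ge\frac n{n-1}|\nabla|\omega||^2$ give $\Delta v\ge\beta\Ric(\frac\omega{|\omega|},\frac\omega{|\omega|})v$ weakly. Take $\psi_l=v\varphi\zeta_l$, where $\varphi$ cuts off between $B_{R/2}$ and $B_{3R/4}$, and $\zeta_l$ is given by (H3) for $h=f$. Then \eqref{eq:form} follows from
\[
J(\psi_l)=\int v^2|\nabla(\varphi\zeta_l)|^2-\int(\varphi\zeta_l)^2v(\Delta v+qv).\qedhere
\]
\end{proof}

A \emph{$K$-neck} of size $\eps$ and center $p$ is a minimal domain $T\subset N$ such that $\eta_{p,\eps}(T)$ is, after a rotation, a normal graph over $\cC\cap\{\rho\le4K\}$ with $C^3$ norm at most $K^{-4n}$. Taking $\{\rho\le2\}$ as the collar gives $\int|d\tau|^2\le C\eps^{n-2}$, while each side has area at least $cK^n\eps^n$. So if $T\subset N\cap B_{R/8}$ and $K\ge K_0(n,\Lambda)$, alternative (ii) holds.

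\begin{lemma}\label{lem:mass}
Let $T\subset N\cap B_{R/8}$ be a $K$-neck with $K\ge K_0$, on which $q=\alpha|A|^2$. If $u\ge1$ and $\Delta u+qu\le0$ on $N$, then $\int_T|A|^2u\ge cR^{n-2}$.
\end{lemma}

\begin{proof}
The positive function $2u-1$ satisfies $(\Delta+q)(2u-1)\le-q$. Therefore $J(\psi)\ge\int q\psi^2/(2u-1)$, and \eqref{eq:form} gives $\int_Tqv^2/u\le CR^{2-n}$. Since the flux is $1$, we have $v\ge c\eps^{(1-n)\beta}=c\eps^{2-n}$ somewhere on the waist. The mean value inequality for the subsolution $v$ gives $\int_Tqv\ge c$. Now use $(\int_Tqv)^2\le\int_Tqv^2/u\cdot\int_Tqu$.
\end{proof}

\begin{lemma}\label{lem:u}
If $M\in\cM_\alpha(B_{2R})$ and $\cH^n(M)\le\Lambda R^n$, then on $M\cap B_R$ there is $u\ge1$ with $\Delta u+\alpha|A|^2u=0$ and $\int|A|^2u\le CR^{n-2}$.
\end{lemma}

\begin{proof}
Let $q=\alpha|A|^2$. On a smooth domain $D\Subset M\cap B_R$ the form $J$ is positive definite. So there is $f\ge0$ with $-\Delta f-qf=q$ in $D$ and $f=0$ on $\partial D$. Let $\chi$ cut off between $B_R$ and $B_{2R}$. Then $J(f)=\int qf=-J(\chi,f)\le J(\chi)^{1/2}J(f)^{1/2}$. Hence
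\[
\int_Dq(1+f)\le\int q\chi^2+J(\chi)=\int|\nabla\chi|^2 .
\]
Exhaust $M\cap B_R$ by such domains. By the Harnack inequality, $1+f$ increases to a finite limit $u$.
\end{proof}

\begin{lemma}\label{lem:entire}
Let $M\in\cM_\alpha(\R^{n+1})$ have area ratios at most $\Lambda$ and $\dim\sing M\le n-4$. If a component of $M$ contains a $K$-neck with $K\ge K_0$, then its varifold is a multiple of a catenoid.
\end{lemma}

\begin{proof}
Let $R\to\infty$ in Lemma \ref{lem:form}(ii). The forms are bounded in $L^1_{\rm loc}$, so a subsequence converges smoothly to a form $\omega$ with flux $1$. By \eqref{eq:form}, $|A\omega|^2=\frac{n-1}n|A|^2|\omega|^2$. On an open subset of the neck, $A$ therefore has a nonzero eigenvalue of multiplicity $n-1$. By \cite{dCD} and analyticity, the component maps into a catenoid. It covers the catenoid minus $\sing M$, because the immersion is proper.
\end{proof}

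\section{Tangent cone analysis}\label{sec:cones}

We prove the following statement by induction on the integer $Q\ge0$.

\medskip
\noindent$(\mathrm S_Q)$ \emph{Suppose that $M_k\in\cM_\alpha(B_{R_k})$, $R_k\to\infty$, converge to a sum of at most $Q$ hyperplanes. Then, along a subsequence, $\sing M_k\cap B_1=\emptyset$, and there are a constant $C$ and sets $Z_k$ of at most $C$ points with $|A|\le C+C/\dist(\cdot,Z_k)$ on $M_k\cap B_1$.}
\medskip

The monotonicity formula gives $(\mathrm S_0)$. In this section we fix $Q\ge1$ and assume $(\mathrm S_{Q-1})$.

\subsection{Points of lower density}

\begin{lemma}\label{lem:reduction}
Let $\delta\ge\alpha$, and let $M_k\in\cM_\delta$ converge to $V$ in an open set $U$.
\begin{enumerate}[\normalfont(i)]
\item In the open set $U'=\{\Theta_V<Q\}$ we have $V=|M|$, where $M\in\cM_\delta(U')$ and $\dim\sing M\le n-n_\delta$. Each compact subset of $U'\setminus\sing M$ misses $\sing M_k$ for large $k$. A subsequence converges smoothly in $U'\setminus\sing M$ outside a locally finite subset.
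\item If $V$ is a cone of density at most $Q$, then $V$ is flat or its spine has dimension at most $n-n_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $V$ has a flat tangent cone at $x\in U'$. Then there are $r$ and $C$ such that the conclusion of $(\mathrm S_{Q-1})$ holds in $B_r(x)$ for all large $k$. Otherwise a diagonal sequence of rescalings would violate $(\mathrm S_{Q-1})$. So a subsequence converges smoothly, as immersions, in $B_r(x)$ minus a finite set. In particular $V$ is the varifold of an element of $\cM_\delta(B_r(x))$. The same reasoning for the constant sequence $V$ shows that $x$ is regular.

For (ii), let the spine have dimension $n-m$ with $m<n_\delta$. We show that $V$ is flat by induction on $m$. For $m\le1$ use Lemma \ref{lem:basic}. Let $m\ge2$. Off the spine the density is less than $Q$, and the tangent cones have larger spines, so they are flat. By the first paragraph, $V$ is the product of $\R^{n-m}$ with a $\delta$-stable cone in $\R^{m+1}$ that is smoothly immersed away from the origin. Such a cone is flat when $\delta>\frac{(m-2)^2}{4(m-1)}$, by \cite[Proposition 1.6]{HLW}.

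By (ii) and the Almgren--Federer stratification, the points of $U'$ without a flat tangent cone form a set of dimension at most $n-n_\delta$. This proves (i).
\end{proof}

Let $\cE$ be the class of $M\in\cM_\alpha(\R^{n+1})$ with area ratios at most $Q$ and $\dim\sing M\le n-4$. Consider any limit of $M_k\in\cM_\alpha(B_{R_k})$, $R_k\to\infty$, with area ratios at most $Q$. Either it is a cone about some point, or its density is everywhere less than $Q$. Since $n_\alpha\ge4$, Lemma \ref{lem:reduction} shows that it lies in $\cE$. In particular $\cE$ is compact. Let $\cF\subset\cE$ be the compact set of sums of hyperplanes and catenoids with area ratios at most $Q$.

\begin{lemma}\label{lem:catenoid}
Suppose that $M_k\in\cM_\alpha(B_{R_k})$, $R_k\to\infty$, converge to a nonflat $V\in\cF$. Then $\sing M_k$ leaves every compact set. Along a subsequence, each catenoid of multiplicity $m$ in $V$ is the locally smooth limit of $m$ disjoint domains of $M_k$.
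\end{lemma}

\begin{proof}
Here $V$ is regular and $\Theta_V<Q$. So Lemma \ref{lem:reduction} gives the first claim, and smooth convergence off a locally finite set $Z$. A catenoid minus $Z$ is simply connected, so the limit immersion contains $m$ copies of it. Fix one copy and a puncture $z$. For small $r$, apply Lemma \ref{lem:form} to the collar in $M_k$ that converges to the annulus $\{r\le|x-z|\le2r\}$ of this copy. Let $R\to\infty$ so slowly that $M_k$ is smooth in $B_R$.

Suppose that alternative (ii) holds along a subsequence. Then we get a closed and coclosed form $\omega$ on the punctured catenoid, with flux $1$ around $z$ and $|A\omega|^2=\frac{n-1}n|A|^2|\omega|^2$. So $\omega=a\,ds$, where $s$ is the arclength along meridians. Since $\omega$ is closed, $a$ depends only on $s$. Thus $\omega$ is bounded near $z$ and has no flux there, a contradiction.

So one side of the collar has area at most $Cr^n$. It must be the inner side $D$. By monotonicity $D$ is compact. Hence $D\subset\overline B_r(z)$ and $n\cH^n(D)\le r\cH^{n-1}(\partial D)$. The area ratio of $D$ in $B_r(z)$ is therefore close to $1$, and Allard's theorem gives smooth convergence across $z$.
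\end{proof}

\subsection{A gap theorem}
Fix a metric for local varifold convergence.

\begin{proposition}\label{prop:gap}
There is $\eta_0>0$ such that if $M\in\cE$ has a tangent cone at infinity within distance $\eta_0$ of $\cF$, then $M\in\cF$.
\end{proposition}

\begin{proof}
Let $w=|A|^\alpha$. Simons' identity gives, weakly on $M$,
\[
\Delta w+\alpha|A|^2w\ge\mathcal D:=\alpha|A|^{\alpha-2}\Big(|\nabla A|^2-\big(1+\tfrac2n\big)|\nabla|A||^2\Big)\one_{\{A\ne0\}}\ge0 .
\]
Testing stability with $(w+c)\varphi$, for a constant $c\ge0$, gives
\begin{equation}\label{eq:simons}
\int(w+c)(\mathcal D+\alpha c|A|^2)\varphi^2\le\int(w+c)^2|\nabla\varphi|^2 .
\end{equation}
For $M\in\cE$ this holds across $\sing M$, because $\int_{B_r(x)}w^2\le Cr^{n-2\alpha}$ and $\cH^{n-2-2\alpha}(\sing M)=0$. Taking $c=1$ gives $\int_{B_1(x)}|A|^{2+\alpha}\le C$.

\emph{Step 1: the measure $|A|^2d\cH^n$ depends continuously on $M\in\cE$.}
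If the limit is not flat, the convergence is smooth off a closed null set by Lemma \ref{lem:reduction}, and the $L^{2+\alpha}$ bound applies. If it is flat with normals $\nu_i$, let $f$ be a smooth even function on $\mathbb S^n$ equal to $1-(\nu\cdot\nu_i)^2$ near $\pm\nu_i$. The Gauss map is harmonic, so $\Delta f(\nu)\ge|A|^2-C|A|^2\one_Y$, where the area of $Y$ tends to $0$ locally. Integrating against a cutoff gives $\int|A|^2\to0$ locally.

Let $\cE'$ consist of the $M\in\cE$ with no catenoidal component.

\emph{Step 2: for each $\eta>0$ there is $K$ such that, if $M\in\cE'$ and $\int_{B_2}|A|^2\ge\eta$, then}
\[
\int_Tw\mathcal D\ge\frac1K,\qquad\text{where }T=\{y\in M\cap B_K:\ K^{-1}<|A|<K,\ \dist(y,\sing M)>K^{-1}\}.
\]
Otherwise a sequence of counterexamples converges to some $M\in\cE$. It is nonflat by Step 1, and has $\mathcal D=0$ by Lemma \ref{lem:reduction}. By the theorem of Tam--Zhou, $M\in\cF$. By Lemmas \ref{lem:catenoid} and \ref{lem:entire}, the counterexamples then have catenoidal components, a contradiction.

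\emph{Step 3: for $M\in\cE'$,}
\begin{equation}\label{eq:coercive}
\int\big(|A|^2w^2+|\nabla w|^2\big)e^{-2|x|}\le CX(M),\qquad\text{where }X(M)=\int_Mw^2e^{-2|x|}.
\end{equation}
Fix a small $\eta$ and take $K\ge1$ from Step 2. Cover $\sing M\cap\overline B_R$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in\sing M$. Put
\[
\varphi=e^{-|x|}\min_i\Big\{1,\ (R-|x|)_+,\ \Big(\frac{|x-x_i|}{r_i}-1\Big)_+\Big\},\qquad G^2=e^{-2|x|}+\sum_ir_i^{-2}\one_{B_{6K^2r_i}(x_i)} .
\]
Then $|\nabla\varphi|\le CG$. If $\lambda\ge1$, $|x-y|\le2K/\lambda$ and $\dist(y,\sing M)>1/(K\lambda)$, then
\begin{equation}\label{eq:osc}
\varphi(x)\le C_K\big(\varphi(y)+G(x)/\lambda\big).
\end{equation}
Indeed, if the $i$th cutoff is less than $1$ at $y$, then $r_i>1/(2K\lambda)$, and so $x\in B_{6K^2r_i}(x_i)$.

For each dyadic $\lambda\ge1$, cover $\R^{n+1}$ with bounded overlap by balls $B$ of radius $1/\lambda$. Put $I_B=\lambda^{2+2\alpha}\int_{B\cap\{|A|>\lambda\}}\varphi^2$. If $\int_{2B}|A|^2\ge\eta\lambda^{2-n}$, then Step 2 and \eqref{eq:osc} give
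\[
I_B\le C_K\int_{KB\cap\{\lambda/K<|A|<K\lambda\}}w\mathcal D\varphi^2+C_K\lambda^{2\alpha}\int_{B\cap\{|A|>\lambda\}}G^2 .
\]
Otherwise $2B\cap\{|A|>\lambda/2\}$ has area at most $4\eta\lambda^{-n}$. Apply the H\"older and Michael--Simon inequalities to $(\min\{w,\lambda^\alpha\}-(\lambda/2)^\alpha)_+\varphi$ times a cutoff for $2B$. This gives
\[
I_B\le C\eta^{2/n}\Big(\int_{2B\cap\{\lambda/2<|A|<\lambda\}}|\nabla w|^2\varphi^2+\lambda^{2\alpha}\int_{2B\cap\{|A|>\lambda/2\}}(\lambda^2\varphi^2+G^2)\Big).
\]
Let $I=\int|A|^2w^2\varphi^2$, which is finite. Summing over $B$ and $\lambda$ gives
\[
I\le C\eta^{2/n}\Big(I+\int|\nabla w|^2\varphi^2\Big)+C_K\int\big(w\mathcal D\varphi^2+w^2G^2\big).
\]
The Caccioppoli inequality gives $\int|\nabla w|^2\varphi^2\le2I+C\int w^2G^2$, and \eqref{eq:simons} gives $\int w\mathcal D\varphi^2\le C\int w^2G^2$. For small $\eta$ we conclude that $I+\int|\nabla w|^2\varphi^2\le C\int w^2G^2$. Let $\sum r_i^{n-2-2\alpha}\to0$, and then $R\to\infty$. This proves \eqref{eq:coercive}.

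\emph{Step 4: decay.}
Let $M\in\cE'$ and $X=X(M)$. Since $|A|^2=w^{2n/(n-2)}$, \eqref{eq:coercive} and the Sobolev inequality give $\int_{B_2}|A|^2\le CX^{n/(n-2)}$. By Cauchy--Schwarz, $\int_{B_2}|A|^2w=o(X^{1/2})$ as $X\to0$. The mean value inequality gives
\[
w(x)\le CX^{1/2}+C\int_{B_2}|A|^2w\,|x-y|^{2-n}\,dy\qquad\text{on }M\cap B_1 .
\]
So on $B_1$ the function $(w-CX^{1/2})_+$ is $o(X^{1/2})$ in $L^1$ and $O(X^{1/2})$ in $L^{2n/(n-2)}$. It is therefore $o(X^{1/2})$ in $L^2$. For $0<\theta<1$ it follows that
\[
X(\theta^{-1}M)=\theta^{2\alpha-n}\int_Mw^2e^{-2|x|/\theta}\le\theta^{2\alpha-n}\big(C\theta^n+o(1)+e^{2-2/\theta}\big)X .
\]
Hence there are $\theta$ and $\eps_0$ such that $X(M)\le\eps_0$ implies $X(\theta^{-1}M)\le\frac12X(M)$. By iteration, $M\in\cE'$ is flat whenever $\liminf_{R\to\infty}X(R^{-1}M)<\eps_0$.

Now let $M$ be as in the statement. The cones in $\cF$ are flat. So for small $\eta_0$, Step 1 and H\"older's inequality give $\liminf X(R^{-1}M)<\eps_0$. Deleting the catenoidal components of $M$ decreases $X$ and leaves an element of $\cE'$, which is then flat.
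\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The inductive step}
Assume $(\mathrm S_{Q-1})$, and let $M_k$ be as in $(\mathrm S_Q)$. Write $\Sigma_k=\sing M_k$. Let $u$ be the function of Lemma \ref{lem:u} on $M_k\cap B_{20}$.

\medskip\noindent\emph{Step 1: every blow-up limit of $M_k$ lies in $\cF$.}
By monotonicity, blow-up limits have area ratios at most $Q$, so they lie in $\cE$. Suppose that $\eta_{x_k,r_k}(M_k)$ stays at distance at least $\eta$ from $\cF$, where $0<\eta<\eta_0$. Let $s_k\le1$ be the largest scale at $x_k$ with this property. Then $s_k\to0$. A limit $W$ of $\eta_{x_k,s_k}(M_k)$ is not in $\cF$, but $R^{-1}W$ is within $\eta$ of $\cF$ for all $R>1$. This contradicts Proposition \ref{prop:gap}.

\medskip\noindent\emph{Step 2: the necks.}
Call $y\in M_k$ a \emph{waist point} if $|A|(y)>0$, the closed intrinsic ball of radius $1/|A|(y)$ about $y$ is compact, and $|A|\le|A|(y)$ on that ball. Blow up at a bounded sequence of waist points, at the scale $1/|A|(y)$. This scale tends to $0$, since the limit of $M_k$ is flat. By Step 1 and Lemma \ref{lem:catenoid}, domains of $M_k$ around $y$ converge smoothly to a whole catenoid with $y$ on its waist. Also $\Sigma_k$ disappears, and $u/u(y)\to\rho^{2-n}$ if $y\in B_{19}$.

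So, after slowing down $R_k$, there is $K=K_k\to\infty$ with the following properties. Every waist point in $B_{R_k+1}$ lies near the waist of a $K^2$-neck, of size $\eps$ and center $p$. We have $K^2\eps\to0$ uniformly, and $\Sigma_k\cap B_{K^2\eps}(p)=\emptyset$. If $p\in B_{18}$, then on the neck $u$ is a multiple of $(1+o(1))\rho^{2-n}$, in the scale invariant $C^2$ sense.

Truncate these necks to $K$-necks, and choose a maximal disjoint family $\{T_j\}$ of the truncations. Let $p_j$ and $\eps_j$ be their centers and sizes, and put $\rho_j=K\eps_j$. If two truncated necks meet, the smaller lies in the $K^2$-neck of the larger. That neck has waist points only near its waist, so the two have nearly the same center and size. Each copy of a catenoid in a blow-up limit produces waist points, by Lemma \ref{lem:catenoid}. It is therefore a limit of necks $T_j$.

\medskip\noindent\emph{Step 3: capping the necks.}
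In the coordinates of $\cC$, the two ends of $T_j$ are graphs of functions $\pm h_\infty+O(\rho^{2-n})$, where $h_\infty$ is a constant. Cut off the error terms between $\rho=2K$ and $\rho=K$, and extend by the constants $\pm h_\infty$ over $\{\rho\le K\}$. This replaces $T_j\cap\{\rho\le2K\}$ by two discs. They are flat except on the \emph{gluing annuli} $\{K\le\rho\le2K\}$. There the new curvature is at most $C$ times the old one, and
\begin{equation}\label{eq:cap}
|A|\le CK^{1-n}/\rho_j,\qquad\int|H|\le C\eps_j^{n-1}\le C\eps_j\int_{T_j}|A|^2 .
\end{equation}
Let $N_k$ be the result of capping all $T_j$. The necks can accumulate only on $\Sigma_k$, so $N_k$ is a hypersurface.

We claim that $N_k$ is flat at all scales. Rescale $M_k$ and $N_k$ by a blow-up sequence, so that $M_k\to V\in\cF$. Consider the necks whose removed or inserted part meets a fixed ball $B_L$.

If $\rho_j>100L$, then $T_j$ has no boundary in $B_{\rho_j/2}$ and has area ratio at least $c$ there. Order these necks by size, and apply monotonicity between consecutive radii to $M_k$ with the larger necks deleted. Each neck raises the area ratio by $c$, so there are at most $CQ$ of them. Along a subsequence, the necks thus split into boundedly many with $\rho_j\to\infty$ and the rest, for which $\rho_j$ is uniformly bounded.

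For the rest, $\eps_j\to0$ uniformly. The removed and inserted parts are $o(1)$-close as varifolds at scale $\rho_j$ and have bounded total area. So capping them does not change the limit. By \eqref{eq:cap} they contribute $o(1)$ to $\int|H|$, and they increase the limit curvature measure at most by a constant factor. For the necks with $\rho_j\to\infty$, the caps have curvature tending to $0$ and converge to hyperplanes. These necks converge to sums of hyperplanes or to catenoids, and by Step 2 they account for every catenoid in $V$. So $N_k$ converges to a sum of at most $CQ$ hyperplanes. As this holds for all blow-up sequences, the area ratios are bounded too. With \eqref{eq:mu}, this proves the claim.

Next we transfer $u$ to $N_k\cap B_{17}$. Put $q=\alpha|A|^2$ on the unchanged part and $q=C(n)|A|^2$ on the inserted discs, so that $\beta\Ric\ge-q$. On an end of $T_j$, let $y\in\R^n$ be the horizontal coordinate in units of $\rho_j$. Normalize $u$ so that it is $C^2$-close to $|y|^{2-n}$ on $\{\frac14\le|y|\le4\}$. Let $F\in C^{1,1}$ satisfy $F(t)=t$ for $t\le3^{2-n}$, be constant for $t\ge2^{n-2}$, and have $F''$ equal to a negative constant in between. On the capped end put $\tilde u=F(u(y))$, extended by the constant near $y=0$, and undo the normalization. Elsewhere put $\tilde u=u$.

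Where $F''<0$, the term $F''|\nabla u|^2$ dominates all the errors, which are $o(1)$. Where $\tilde u$ is constant, $q=0$. So for large $k$,
\begin{equation}\label{eq:super}
\tilde u\ge1,\qquad\Delta\tilde u+q\tilde u\le0,\qquad-\Delta\log\tilde u\ge c\rho_j^{-2}\ \text{ on the gluing annuli of }T_j .
\end{equation}

\medskip\noindent\emph{Step 4: analysis on the sheets.}
Let $N$ be a sheet of $N_k$ given by Proposition \ref{prop:sheets}, with $k$ large. All balls in this step are centered on $N$ and lie in a fixed bounded set. They have area comparable to $r^n$. By Lemma \ref{lem:basic}(ii), if $r^{1-n}\Per(F;B_r)$ is small, then $F$ or $N\setminus F$ fills a small fraction of $B_r$. This implies
\[
\min\{\cH^n(F\cap B_r),\cH^n((N\setminus F)\cap B_r)\}^{\frac{n-1}n}\le C\Per(F;B_{2r}).
\]
Indeed, we may assume that $F$ fills a small fraction of $B_{2r}$. Each density point of $F\cap B_r$ is then the center of a ball of radius $s\le r$ in which $F$ fills a fraction between $c$ and $\frac12$. In that ball the perimeter is at least $cs^{n-1}$, and Vitali's covering lemma gives the inequality.

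As in Bombieri--Giusti \cite{BG}, it follows that the Sobolev, Poincar\'e and weak Harnack inequalities hold on $N$ with uniform constants. So do the H\"older estimates for harmonic functions.

If $\psi\ge0$ is superharmonic in $B_{Cr}$, the weak Harnack and Caccioppoli inequalities give $\int_{B_{2r}}|\nabla\psi|\le Cr^{n-1}\inf_{B_r}\psi$. Hence $\int_{B_r}(-\Delta\psi)\le Cr^{n-2}\inf_{B_r}\psi$. Apply this to $\log\tilde u-\inf_{B_{Cr}(y)}\log\tilde u$ and sum over a geometric sequence of radii, as in \cite{KM}. For $y\in N\cap B_{13}$ and a fixed small $r_*$, we get
\[
\int_{N\cap B_{2r_*}(y)}|y-z|^{2-n}(-\Delta\log\tilde u)\,dz\le C\log\tilde u(y).
\]
On a gluing annulus, \eqref{eq:cap} gives $\int|H||y-z|^{1-n}\le CK^{1-n}\int\rho_j^{-2}|y-z|^{2-n}$. With \eqref{eq:super}, this yields
\begin{equation}\label{eq:potential}
\int_{N\cap B_{r_*}(y)}|H|\,|y-z|^{1-n}dz\le CK^{1-n}\log\tilde u(y).
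\end{equation}

\medskip\noindent\emph{Step 5: $N_k$ satisfies {\normalfont(H3)} with $R=16$.}
There is $\theta\in(0,1)$ with the following property for large $k$. If $g$ is harmonic of finite energy on $N\cap B_r(y)$ and $r^{-n-1}\int_{B_r(y)}|g|\le1$, then there is an affine function $\ell$ on $\R^{n+1}$ with
\[
|D\ell|\le C,\qquad(\theta r)^{-n-1}\int_{N\cap B_{\theta r}(y)}|g-\ell|\le\tfrac12 .
\]
Indeed, by the H\"older estimates, rescaled counterexamples would converge to a harmonic function on a hyperplane.

Let $h$ be as in (H3). Fix $r_0\le r_*$ such that $h$ is harmonic in $B_{r_0}(y)$ for all $y\in N$ near $\Sigma_k\cap\overline B_{12}$. Put $r_i=\theta^ir_0$ and $\ell_0=0$. Given an affine function $\ell_i$, set
\[
a_i=|D\ell_i|,\qquad e_i=r_i^{-n-1}\int_{N\cap B_{r_i}(y)}|h-\ell_i|,\qquad b_i=r_i^{1-n}\int_{N\cap B_{r_i}(y)}|H| .
\]
Solve $\Delta f=H\cdot D\ell_i$ in $N\cap B_{r_i}(y)$ with zero boundary values. The torsion function of this domain is at most $Cr_i^2$, so duality gives $r_i^{-n-1}\int|f|\le Cb_ia_i$. The function $h-\ell_i+f$ is harmonic. The property above gives $\ell_{i+1}$ with
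\[
e_{i+1}\le\tfrac12e_i+Cb_ia_i,\qquad a_{i+1}\le a_i+C_1e_i+Cb_ia_i .
\]
So $a_i+2C_1e_i$ grows at most by the factor $1+Cb_i$ at each step. Since $N$ is smooth at $y$, \eqref{eq:potential} gives
\[
|\nabla h|(y)\le Ce_0\exp\Big(C\sum_ib_i\Big)\le C_h\,\tilde u(y)^{1/8}
\]
once $K$ is large.

By the weak Harnack and Caccioppoli inequalities, $\tilde u^{1/8}$ has finite energy in $B_{13}$. Let $\zeta=\min\{1,(2-\tilde u/t)_+\}$. For large $t$ the set $\{\tilde u>t\}\cap B_{12}$ lies close to $\Sigma_k$, and
\[
\int_{B_{12}}|\nabla h|^{2\beta}|\nabla\zeta|^2\le C_h\int_{B_{12}\cap\{\tilde u>t\}}|\nabla\tilde u^{1/8}|^2\to0\qquad\text{as }t\to\infty .
\]
On the support of $\zeta$ the gradient of $h$ is bounded. Multiplying $\zeta$ by the usual cutoffs around $\Sigma_k$ proves (H3).

\medskip\noindent\emph{Step 6: counting the necks.}
For $p_j\in B_{3/2}$, let $N_{k,j}$ be obtained from $N_k\cap B_{16}$ by restoring the one neck $T_j$, with $q=\alpha|A|^2$ and $\tilde u=u$ on it. It satisfies (H2) by \eqref{eq:super}. It satisfies (H3) because it agrees with $N_k$ near $\Sigma_k$.

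It also satisfies (H1) uniformly. Indeed, a function on $N_{k,j}$ can be extended from the annuli $\{2K\le\rho\le4K\}$ of $T_j$ over the two discs with comparable energy. The Sobolev inequality on $N_k$ then controls it outside $T_j\cap\{\rho\le2K\}$. The Michael--Simon inequality on $T_j$, with a cutoff, controls it inside.

Lemma \ref{lem:mass} now gives $\int_{T_j}|A|^2u\ge c$. By Lemma \ref{lem:u}, at most $C$ necks have their center in $B_{3/2}$. Let $Z_k$ be the set of these centers.

Each neck stays away from $\Sigma_k$, so $N_k=M_k$ near every $x\in\Sigma_k\cap B_{4/3}$. Each sheet is thus stationary near $x$, with area ratios at most $1+o(1)$. By Allard's theorem $x$ is regular. Hence $\Sigma_k\cap B_{4/3}=\emptyset$.

Finally, suppose that $|A|\min\{\dist(\cdot,Z_k),\frac54-|x|\}$ is not uniformly bounded on $M_k\cap B_{5/4}$. Blowing up at its maximum points gives a nonflat limit in which $Z_k$ escapes to infinity. This contradicts Steps 1 and 2. So $(\mathrm S_Q)$ holds.\qed

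\subsection{Conclusion}
By induction, $(\mathrm S_Q)$ holds for every $Q$. Let $M_k$ be as in Theorem \ref{thm:main}, and pass to a varifold limit. Lemma \ref{lem:reduction} now applies in all of $B_4$. It gives $M\in\cM_\delta(B_4)$ with $\dim S\le n-n_\delta$, and smooth convergence off $S\cup Z$, where $Z$ is locally finite in $B_4\setminus S$. Two-sidedness passes to the limit immersion. After taking a further subsequence and discarding points of $Z$, we may assume that the curvature tends to infinity near every $z\in Z$.

Let $n=n_\delta$, and suppose that singular points $x_j\ne x$ converge to $x$. A limit of $\eta_{x,|x_j-x|}(M)$ is a cone whose singular set has dimension at most $0$. So it is regular on the unit sphere, where the rescalings have singular points. This contradicts Lemma \ref{lem:reduction}(i), and (a) follows.

Let $z\in Z$. If $s_k\to0$ slowly enough, then $\eta_{z,s_k}(M_k)$ converges to the flat tangent cone of $M$ at $z$. By Step 1, all the limits in (c) are sums of hyperplanes and catenoids. Point picking gives a smooth nonflat limit, which therefore contains a $\delta$-stable catenoid. This forces $\delta=\alpha$ and proves (c).

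It also shows that, for large $k$, $M_k$ has a $K_0$-neck close to each point of any given finite subset of $Z$. By (a) for constant sequences, $\dim\sing M_k\le n-4$. So Lemmas \ref{lem:mass} and \ref{lem:u} apply to $M_k$ itself in any ball $B_{2R}(x)\subset B_4$. They bound $\#(Z\cap B_{R/8}(x))$ in terms of $n$ and $\Lambda R^{-n}$. This proves (b).\qed

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) This is the usual branched example. Near a true branch point of a minimal surface in $\R^3$, the measure $|A|^2d\cH^2$ has bounded density in a conformal coordinate. So a small neighborhood of that point is $\delta$-stable. Its product with $\R^{n-2}$ is $\delta$-stable and is singular along an $(n-2)$-plane, whereas $n_\delta\ge3$.

(ii) We use Pacard's Scherk hypersurfaces \cite[Theorem 1]{Pac}. For a cubic lattice $\Gamma\subset\R^{n-1}\times\{0\}$ there are embedded $\Gamma$-periodic minimal hypersurfaces $S_\eps$ with the following behavior as $\eps\to0$. They converge to two copies of $\R^n\times\{0\}$ away from $\Gamma$, and $\eps^{-1}S_\eps\to\cC$. They are constructed by matching a perturbed truncated catenoid with two graphs, and the perturbations are small in the scale invariant $C^2$ norm. From the construction we use only that $d|A|\to0$ on bounded sets as $\eps\to0$ and $d/\eps\to\infty$, where $d=\dist(\cdot,\Gamma)$.

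Fix $R\ge1$ and $s\in(\delta/\alpha,1)$, and let $\gamma=s(n-2)$. On $\cC$, with $g=\rho^{2-n}$,
\[
-\Delta g^s=\big(s\alpha|A|^2+s(1-s)|\nabla\log g|^2\big)g^s .
\]
On any minimal hypersurface, $-\Delta|x|^{-\gamma}\ge\gamma(n-2-\gamma)|x|^{-\gamma-2}$. Interpolating far out on the ends gives $f>0$ on $\cC$, equal to $|x|^{-\gamma}$ outside a compact set, with $-\Delta f\ge(\delta|A|^2+c|x|^{-2})f$.

For $p\in\Gamma$, transplant $\eps^{-\gamma}f((x-p)/\eps)$ to a superharmonic function $f_p$ on $S_\eps$ that equals $|x-p|^{-\gamma}$ outside $B_{K\eps}(p)$. Let $u$ be the sum of the $f_p$ over the finitely many $p$ that are nearest lattice points to points of $B_R$. On $B_{K\eps}(p)$ we have $u=(1+o(1))f_p$, so $-\Delta u\ge\delta|A|^2u$ there. On the rest of $B_R$ we have $-\Delta u\ge c(R)d^{-2}u\ge\delta|A|^2u$, if $K$ is large and then $\eps$ is small. So $S_\eps\cap B_R$ is $\delta$-stable for small $\eps$.

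Take $M_k=k^{-1}(S_{\eps_k}\cap B_{4k})$ with $\eps_k\to0$ fast enough. These converge to a double hyperplane, and their necks become dense in $(\R^{n-1}\times\{0\})\cap B_4$.
\end{proof}

\end{document}
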